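\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\inter}{int}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Sph{S^{N-1}}
\def\W{\mathcal{W}}
\def\Lop{\mathcal{L}}
\let\e=\varepsilon
\let\ol=\overline
\let\ul=\underline

\title{\bf The Freidlin-G\"artner formula\\ from finitely many local rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Freidlin-G\"artner formula for periodic
reaction-diffusion equations of monostable, combustion or bistable type, in the
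generality in which it was established by Rossi. The pulsating fronts in a given
direction provide a local rule: a solution that is large on a certain compact set
is large at a certain point a fixed time later. Finitely many such rules carry a
large ball along with any subcritical velocity, and the formula follows by
induction on time.
\end{abstract}

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{eq}
\partial_t u=\dv(A(x)\nabla u)+q(x)\cdot\nabla u+f(x,u),\qquad t>0,\ x\in\R^N,
\end{equation}
whose terms are periodic in $x$ and which has the steady states $0$ and $1$.
Suppose that a solution starts from a compactly supported datum and tends to $1$
locally uniformly. One would like to know how fast it advances in a direction
$\xi\in\Sph$. A number $w(\xi)$ is called the \emph{asymptotic speed of
spreading} if, locally uniformly in $x$,
\begin{equation}\label{speed}
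\lim_{t\to+\infty}u(t,x+ct\xi)=
\begin{cases}1&\text{for }0\le c<w(\xi),\\ 0&\text{for }c>w(\xi).\end{cases}
\end{equation}

The homogeneous case goes back to Aronson and Weinberger \cite{AW}. For periodic
Fisher-KPP equations, Freidlin and G\"artner \cite{FG} computed $w$ by
probabilistic means. In terms of the critical speeds $c^*(e)$ of pulsating
travelling fronts, their formula reads (see \cite{BHN,W02})
\begin{equation}\label{FG}
w(\xi)=\inf_{e\in\Sph,\ e\cdot\xi>0}\frac{c^*(e)}{e\cdot\xi}.
\end{equation}
Weinberger's theory of order-preserving recursions \cite{W82,W02} gives spreading
speeds for general reaction terms, and identifies them through \eqref{FG} in the
monostable case. Rossi \cite{R17} proved \eqref{FG} in the monostable, combustion
and bistable cases at once. The recent works \cite{GHR1,GHR2} rely on his result,
and the most streamlined account of the proof that we know is the outline in
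\cite{R26}.

The main difficulty is the lower bound in \eqref{speed}. In \cite{R17,R26} the
candidate spreading set is approximated by a smooth one, which is dilated until
it touches a level set of $u$. Translations of $u$ around the contact points
converge to an entire solution, and a comparison principle for ancient solutions,
proved by sliding, excludes this solution. In \cite{R17}, a further compactness
argument on the fronts shows that $\inf c^*>0$, and the upper bound uses decay
estimates for both $u$ and the fronts.

\medskip
The proof below needs none of these steps. For each direction $e$ and each speed
$c<c^*(e)$ we find a time $T$ and a \emph{compact} set
$D\subset\{y\cdot e<-cT\}$ such that, for a given level $\eta$ close to $1$,
\[
u(t,\cdot)\ge\eta\ \text{ on }x+D\quad\Longrightarrow\quad u(t+T,x)\ge\eta .
\]
Since $D$ is compact, the same rule serves all directions close to $e$, so
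finitely many rules serve the whole sphere. They imply that a large ball on which
$u\ge\eta$ can be translated forever with any subcritical velocity. This is the
lower bound. Because the ball is translated and not dilated, the regularity of the
spreading set plays no role. The lower semicontinuity of $c^*$ is an immediate
consequence of the same rules.

Several ingredients are borrowed. That a large smooth set may be treated as a
half-space near its boundary is the guiding idea of \cite{R17}, and the reduction
to a bounded range of dependence is used in \cite{W82,W02}. Growing a finite seed
by local rules is classical for monotone cellular automata: the geometry of
Theorem~\ref{thm:general} is of the kind found in the work of Willson \cite{Wi},
Toom \cite{To} and Gravner and Griffeath \cite{GG}, and in bootstrap percolation
\cite{BSU}. Turning a front into a subsolution by a small perturbation goes back
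to Fife and McLeod \cite{FM}. The approximation of monostable terms by combustion
ones is from \cite{BH} (see also \cite{AG}), and we pass to the limit in it as in
\cite{R17}. Our contribution is the reduction of the formula to finitely many
local rules, and the short argument that results. No spreading theorem is quoted,
not even for front-like data.

The result is stated in terms of the following notion from \cite{R17}.

\begin{definition}\label{def:W}
Let $\W\subset\R^N$ be the closure of its own interior. Consider the bounded
solutions $u$ of \eqref{eq} that have a compactly supported initial datum
$0\le u_0\le1$ and tend to $1$ locally uniformly as $t\to+\infty$. We call $\W$
an \emph{asymptotic subset of spreading} if all of them satisfy
\begin{equation}\label{W-}
\lim_{t\to+\infty}\ \inf_{x\in C}u(t,tx)=1
\qquad\text{for every compact }C\subset\inter\W,
\end{equation}
and an \emph{asymptotic superset of spreading} if all of them satisfy
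\begin{equation}\label{W+}
\lim_{t\to+\infty}\ \sup_{x\in C}u(t,tx)=0
\qquad\text{for every closed }C\subset\R^N\setminus\W.
\end{equation}
If it is both, $\W$ is the \emph{asymptotic set of spreading}.
\end{definition}

Section~\ref{sec:hyp} lists the hypotheses and states the theorem. We prove
\eqref{W-} in Section~\ref{sec:sub}, first for any function obeying suitable
local rules and then for the solutions of \eqref{eq}. Section~\ref{sec:super}
contains the proof of \eqref{W+} and the conclusion. The results of \cite{R17} on
non-periodic and multistable equations are not considered here.

\subsection{Periodic setting and main result}\label{sec:hyp}

The hypotheses are those of \cite{R17}. Periodic always means
$\Z^N$-periodic in $x$. For some $\delta\in(0,1)$, we assume that
\begin{equation}\label{Aq}
\begin{cases}
A\in C^3\text{ is periodic, symmetric and uniformly elliptic},\\
q\in C^{1+\delta}\text{ is periodic},\quad \dv q=0,\quad \int_{[0,1]^N}q=0,
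\end{cases}
\end{equation}
\begin{equation}\label{f}
\begin{cases}
f\in C^{1+\delta}(\R^N\times[0,1])\text{ is periodic},\quad
f(\cdot,0)\equiv f(\cdot,1)\equiv0,\\
\text{there is $S\in(0,1)$ such that every $f(x,\cdot)$ is nonincreasing on }[S,1].
\end{cases}
\end{equation}
In addition, one of the following holds.
\begin{description}
\item[\normalfont\emph{Monostable:}] $f\ge0$, and $f(\cdot,s)\not\equiv0$ for all
$s\in(0,1)$.
\item[\normalfont\emph{Combustion:}] $f\ge0$ and, for some $\theta\in(0,1)$,
$f(\cdot,s)\equiv0$ if $s\le\theta$, while $f(\cdot,s)\not\equiv0$ if
$s\in(\theta,1)$.
\item[\normalfont\emph{Bistable:}] $f(x,s)=s(1-s)(s-\theta)$ with
$\theta\in(0,1/2)$. Moreover $A,q$ are $C^\infty$ and, for some $h>N+1$, as close
to their averages in $C^h$ as is required in \cite{X91,X93}.
\end{description}
Increasing $S$ if necessary, we have in all three cases
\begin{equation}\label{fS}
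f(\cdot,s)\ge0\quad\text{and}\quad f(\cdot,s)\not\equiv0\qquad\text{for }s\in[S,1).
\end{equation}

A \emph{pulsating travelling front} with direction $e\in\Sph$ and speed $c>0$ is a
solution $0\le v\le1$ of \eqref{eq} on $\R\times\R^N$ such that
\begin{equation}\label{puls}
v(t,x)=v\Big(t-\frac{z\cdot e}{c},\,x-z\Big)\qquad\text{for all }z\in\Z^N,
\end{equation}
and such that $v\to1$ as $x\cdot e\to-\infty$ and $v\to0$ as $x\cdot e\to+\infty$,
locally uniformly in~$t$. Choosing $z$ with $cte-z\in[0,1]^N$ in \eqref{puls}, we
see that these limits amount to
\begin{equation}\label{lim}
v\to1\ \text{ as }x\cdot e-ct\to-\infty,\qquad
v\to0\ \text{ as }x\cdot e-ct\to+\infty,
\end{equation}
uniformly in $(t,x)$.

Besides standard parabolic theory, we use only the existence theorem that defines
$c^*$. It is due to Berestycki and Hamel \cite{BH} in the first two cases and to
Xin \cite{X91,X93} in the third.
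\begin{quote}
\emph{For each $e\in\Sph$ there is a number $c^*(e)>0$ with the following
property. In the monostable case, a front with direction $e$ and speed $c$ exists
if and only if $c\ge c^*(e)$. In the other two cases it exists if and only if
$c=c^*(e)$, and it is increasing in $t$.}
\end{quote}

\begin{theorem}[Rossi \cite{R17}]\label{thm:main}
Assume \eqref{Aq}, \eqref{f} and one of the monostable, combustion or bistable
conditions, and define $w$ by \eqref{FG}. Then
\[
\W:=\{r\xi\,:\,\xi\in\Sph,\ 0\le r\le w(\xi)\}
\]
is the asymptotic set of spreading for \eqref{eq}. The function $w$ is positive
and continuous, and $w(\xi)$ is the asymptotic speed of spreading in the
direction~$\xi$.
\end{theorem}

As $c^*>0$, the definition of $\W$ is equivalent to
\begin{equation}\label{wulff}
\W=\{x\in\R^N\,:\,x\cdot e\le c^*(e)\ \text{ for all }e\in\Sph\}.
\end{equation}
Thus $\W$ is compact and convex, and it contains the origin.

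We write $\Lop u:=\dv(A\nabla u)+q\cdot\nabla u$. We extend $f$ by $0$ for
$s\notin[0,1]$ and call $\Lambda$ its Lipschitz constant in $s$. From now on,
solutions take values in $[0,1]$; for those in Definition~\ref{def:W} this follows
from the comparison principle.

\section{Asymptotic subset of spreading}\label{sec:sub}

\subsection{A general sufficient condition}

No equation is involved in this subsection.

\begin{definition}
Let $T>0$ and let $D\subset\R^N$ be compact and nonempty. A function $u$ on
$(0,+\infty)\times\R^N$ \emph{obeys the rule $(T,D)$ at level $\eta$} if, for all
$t>0$ and $x\in\R^N$,
\[
u(t,\cdot)\ge\eta\ \text{ on }x+D\quad\Longrightarrow\quad u(t+T,x)\ge\eta .
\]
\end{definition}

\begin{theorem}\label{thm:general}
Let $K\subset\R^N$ be a compact convex set containing $0$, let $\eta<1$, and let
$u\to1$ locally uniformly as $t\to+\infty$. Suppose that, for each $e\in\Sph$, the
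function $u$ obeys at level $\eta$ a rule $(T_e,D_e)$ such that
\[
G_e:=D_e+T_eK\subset\{y\,:\,y\cdot e<0\}.
\]
Then there is $t_0>0$ such that $u(t_0+t,\cdot)\ge\eta$ on $tK$ for all $t\ge0$.
\end{theorem}

\begin{proof}
We first find a finite set $E\subset\Sph$ and a radius $R>0$ such that
\begin{equation}\label{ball}
\forall x\in\ol B_R,\quad\exists e\in E,\qquad x+G_e\subset\ol B_R .
\end{equation}
The open sets $\{\nu\in\Sph:\max_{y\in G_e}y\cdot\nu<0\}$ cover $\Sph$. Let $E$
index a finite subcover. By continuity in $\nu$, there is $\alpha>0$ such that
\[
\min_{e\in E}\ \max_{y\in G_e}\ y\cdot\nu\le-\alpha\qquad\text{for all }\nu\in\Sph.
\]
Let $m\ge\alpha$ be a bound for $|y|$ on $\bigcup_{e\in E}G_e$, and set
$R:=m^2/\alpha\ge m$. Given $x=r\nu$ with $\nu\in\Sph$ and $0\le r\le R$, take
$e\in E$ realising the above minimum. By convexity in $r$, every $y\in G_e$
satisfies
\[
|x+y|^2\le r^2-2\alpha r+m^2\le\max\{m^2,\,R^2-m^2\}\le R^2 .
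\]
This proves \eqref{ball}.

Let $T:=\max_{e\in E}T_e$, and choose $t_0>0$ such that $u\ge\eta$ on
$[t_0,+\infty)\times(\ol B_R+TK)$. We claim that, for all $t\ge0$,
\begin{equation}\label{ind}
u(t_0+t,\cdot)\ge\eta\quad\text{on }\ol B_R+tK .
\end{equation}
This is true for $t\le T$, since then $tK\subset TK$. Let $t>T$, and suppose that
\eqref{ind} holds at the times $t-T_e$, $e\in E$. Take $x\in\ol B_R$ and
$\xi\in K$, and let $e$ be given by \eqref{ball}. Then
\[
x+t\xi+D_e\ \subset\ x+G_e+(t-T_e)\xi\ \subset\ \ol B_R+(t-T_e)K,
\]
so the rule $(T_e,D_e)$ gives $u(t_0+t,x+t\xi)\ge\eta$. Hence \eqref{ind} holds
for all $t$, by induction in time steps of length $\min_{e\in E}T_e>0$.
\end{proof}

\subsection{The periodic case}

We need two lemmas to show that the solutions of \eqref{eq} obey suitable rules.
We will also use the following fact twice:
\begin{equation}\label{steady}
\begin{gathered}
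\text{a periodic stationary solution $p$ with $f(x,p(x))\ge0$ in $\R^N$}\\
\text{is a constant, and $f(\cdot,p)\equiv0$.}
\end{gathered}
\end{equation}
Indeed, $\Lop p\le0$ and $p$ attains its minimum, so the strong maximum principle
applies.

\begin{lemma}\label{lem:sub}
Let $e\in\Sph$ and $0<c<c^*(e)$. For every sufficiently small $\e>0$, there exist
$M>0$ and a classical subsolution $-\e\le\ul u\le1-\e$ of \eqref{eq} on
$\R\times\R^N$ such that
\[
\ul u\ge1-2\e\ \text{ if }x\cdot e\le ct-M,\qquad
\ul u\le0\ \text{ if }x\cdot e\ge ct+M .
\]
\end{lemma}

\begin{proof}
\emph{Combustion and bistable cases.} Take $\sigma\in(0,1/2)$ such that every
$f(x,\cdot)$ is nonincreasing on $(-\infty,\sigma]$ and on $[1-2\sigma,1]$. Let
$v$ be a front with direction $e$ and speed $c^*(e)$. The function
$\partial_tv\ge0$ solves a linear parabolic equation and, by \eqref{lim}, does not
vanish identically on any set $(-\infty,t]\times\R^N$. It is therefore positive,
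by the strong maximum principle. By \eqref{lim}, the set
$\{\sigma\le v\le1-\sigma\}$ is compact modulo the translations in \eqref{puls}.
Hence $\partial_tv\ge\kappa$ on this set, for some $\kappa>0$.

Set $\gamma:=c/c^*(e)<1$ and
\[
\ul u(t,x):=v(\gamma t,x)-\e,\qquad
0<\e\le\min\{\sigma,\,(1-\gamma)\kappa/\Lambda\}.
\]
With $v$ and $\partial_tv$ evaluated at $(\gamma t,x)$, we have
\[
\partial_t\ul u-\Lop\ul u-f(x,\ul u)=-(1-\gamma)\partial_tv+f(x,v)-f(x,v-\e).
\]
Where $v\le\sigma$ or $v\ge1-\sigma$, this is nonpositive by the monotonicity of
$f$. Elsewhere it is at most $-(1-\gamma)\kappa+\Lambda\e\le0$. The existence of
$M$ follows from \eqref{lim}.

\smallskip
\emph{Monostable case.} Let $\chi$ be a smooth nondecreasing function that
vanishes exactly on $(-\infty,S/2]$ and equals $1$ on $[S,+\infty)$. The functions
$f_n(x,s):=\chi(ns)f(x,s)$, $n\ge1$, satisfy \eqref{f} and are of combustion type.
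Moreover $f_1\le f_n\le f$, and $f_n\to f$ uniformly. Let $v_n$ be a front for
$f_n$ with direction $e$, and let $c_n$ be its speed. If $c_n>c$ for some $n$, the
previous case gives a subsolution for $f_n$, hence for $f$, and we are done.
Suppose then that $c_n\le c$ for all $n$.

Let $\ul u$ be given by the previous case for the term $f_1$, the speed $c_1/2$
and some $\e<1/2$. It is a subsolution for each $f_n$. By \eqref{lim}, we have
$\ul u(0,\cdot)\le v_n(\tau_n,\cdot)$ for $\tau_n$ large. Thus
$\ul u(t,\cdot)\le v_n(\tau_n+t,\cdot)$ for all $t\ge0$, which forces
$c_n\ge c_1/2$.

Shift time so that $v_n(0,0)=1/2$. By parabolic estimates, along a subsequence,
$c_n\to c_\infty\in(0,c]$ and $v_n$ converges locally uniformly to an entire
solution $v$ of~\eqref{eq}. This solution is nondecreasing in $t$ and satisfies
\eqref{puls} with speed $c_\infty$. Its locally uniform limits $v^\pm$ as
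$t\to\pm\infty$ are therefore periodic stationary solutions. By \eqref{steady},
each of them equals $0$ or $1$. Since $v(0,0)=1/2$, we get $v^-\equiv0$ and
$v^+\equiv1$. Now \eqref{puls}, with $x-z\in[0,1]^N$, gives \eqref{lim}. So $v$ is
a front with speed $c_\infty<c^*(e)$, which is impossible.
\end{proof}

The second lemma says that, over a bounded time, it is almost enough to compare
initial data on a large ball.

\begin{lemma}\label{lem:loc}
There is $\mu>0$ with the following property. Let $u$ be a solution of \eqref{eq},
and let $\ul u\le1$ be a classical subsolution, continuous on
$[0,+\infty)\times\R^N$. If $u(t_0,\cdot)\ge\ul u(0,\cdot)$ on $\ol B_\rho(x)$ for
some $t_0,\rho>0$ and $x\in\R^N$, then
\[
u(t_0+t,x)\ge\ul u(t,x)-\rho^{-2}\exp(\mu t)\qquad\text{for all }t\ge0 .
\]
\end{lemma}

\begin{proof}
Let $\psi(t,y):=\rho^{-2}\exp(\mu t)(1+|y-x|^2)$. As $A$, $\nabla A$ and $q$ are
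bounded, we can choose $\mu$, independent of $x$ and $\rho$, so that
$\partial_t\psi-\Lop\psi\ge\Lambda\psi$. Then $u(t_0+\cdot,\cdot)+\psi$ is a
supersolution of \eqref{eq}. It lies above $\ul u$ on the parabolic boundary of
$(0,+\infty)\times B_\rho(x)$, because $\psi>1$ on the lateral part. Apply the
comparison principle and evaluate at $y=x$.
\end{proof}

\begin{proposition}\label{pro:rule}
Let $\eta\in(S,1)$, $e\in\Sph$ and $0<c<c^*(e)$. There is a rule $(T,D)$ with
$D\subset\{y\,:\,y\cdot e<-cT\}$ that every solution of \eqref{eq} obeys at
level~$\eta$.
\end{proposition}

\begin{proof}
Fix $c'\in(c,c^*(e))$. Let $\e\le(1-\eta)/3$, $M$ and $\ul u$ be given by
Lemma~\ref{lem:sub} for the speed $c'$. Let $u$ be any solution and let $t>0$.

We first raise the level from $\eta$ to $1-\e$. By \eqref{fS}, the solution $p$
with constant initial datum $\eta$ is nondecreasing in time. It converges
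uniformly to a periodic stationary solution with values in $[\eta,1]$, which
equals $1$ by \eqref{steady} and \eqref{fS}. Take $T_1>0$ with
$p(T_1,\cdot)\ge1-\e/2$, and $r>0$ with $r^{-2}\exp(\mu T_1)=\e/2$.
Lemma~\ref{lem:loc}, applied to $p$, shows that for all $x\in\R^N$
\begin{equation}\label{up}
u(t,\cdot)\ge\eta\ \text{ on }x+\ol B_r\quad\Longrightarrow\quad
u(t+T_1,x)\ge1-\e .
\end{equation}

Next we advance in the direction $e$. Take $T_2$ such that
$(c'-c)T_2>2M+r+cT_1$, and $\rho>0$ such that $\rho^{-2}\exp(\mu T_2)=\e$. Set
\[
D':=\{y\in\ol B_\rho\,:\,y\cdot e\le2M-c'T_2\}.
\]
Given $x\in\R^N$, define $s\in\R$ by $x\cdot e=c'(s+T_2)-M$. Then
\[
\ul u(s+T_2,x)\ge1-2\e,\qquad
\ul u(s,x+y)\le0\ \text{ for }y\in\ol B_\rho\setminus D'.
\]
If $u(t,\cdot)\ge1-\e$ on $x+D'$, it follows that $u(t,\cdot)\ge\ul u(s,\cdot)$ on
$\ol B_\rho(x)$. Lemma~\ref{lem:loc}, applied to $\ul u(s+\cdot,\cdot)$, therefore
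gives
\begin{equation}\label{forward}
u(t,\cdot)\ge1-\e\ \text{ on }x+D'\quad\Longrightarrow\quad
u(t+T_2,x)\ge1-3\e\ge\eta .
\end{equation}

By \eqref{up} followed by \eqref{forward}, $u$ obeys the rule with $T:=T_1+T_2$
and $D:=D'+\ol B_r$. The set $D$ is nonempty, as the implication also holds for
$u\equiv0$. Finally, $y\cdot e\le2M+r-c'T_2<-cT$ for all $y\in D$.
\end{proof}

\begin{corollary}\label{cor:w}
The function $c^*$ is lower semicontinuous, and $w$ is positive and continuous.
\end{corollary}

\begin{proof}
Let $\eta,e,c,T,D$ be as in Proposition~\ref{pro:rule}. Since $D$ is compact,
$D\subset\{y\cdot\nu<-cT\}$ for all $\nu\in\Sph$ close to $e$. Let $v$ be a front
with such a direction $\nu$ and speed $c^*(\nu)$. For some $a\in\R$, we have
$v(1,x)\ge\eta$ if $x\cdot\nu\le a$. Applying the rule $n$ times gives
$v(1+nT,x)\ge\eta$ if $x\cdot\nu\le a+ncT$, and so $c^*(\nu)\ge c$ by \eqref{lim}.
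Thus $c^*$ is lower semicontinuous, and in particular $\min c^*>0$. Consequently
\[
\frac1{w(\xi)}=\sup_{e\in\Sph}\frac{e\cdot\xi}{c^*(e)}
\]
is a finite, positive and Lipschitz-continuous function of $\xi$.
\end{proof}

It follows that the convex set $\W$ has interior $\{r\xi:\xi\in\Sph,\ 0\le r<w(\xi)\}$,
and that it is the closure of this interior.

\begin{proposition}\label{pro:sub}
The set $\W$ is an asymptotic subset of spreading.
\end{proposition}

\begin{proof}
Let $u$ be as in Definition~\ref{def:W}, let $C\subset\inter\W$ be compact, and
let $\eta\in(S,1)$. Choose $0<k'<k<1$ with $C\subset k'\W$, and set $K:=k\W$. For
$e\in\Sph$, let $(T_e,D_e)$ be the rule of Proposition~\ref{pro:rule} with
$c=kc^*(e)$. By \eqref{wulff}, $D_e+T_eK\subset\{y\cdot e<0\}$.
Theorem~\ref{thm:general} gives $u(t,\cdot)\ge\eta$ on $k(t-t_0)\W$ for $t\ge t_0$,
and this set contains $tC$ for large $t$. As $\eta$ is arbitrarily close to $1$,
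\eqref{W-} follows.
\end{proof}

\section{Asymptotic superset of spreading}\label{sec:super}

The upper bound comes, as usual, from comparison with the critical fronts. The
datum may reach the value $1$, so a front need not lie above it. We avoid this
problem by comparing first outside a ball.

\begin{proposition}\label{pro:super}
The set $\W$ is an asymptotic superset of spreading.
\end{proposition}

\begin{proof}
Enlarging $u_0$, we may assume that it is continuous and supported in an open ball
$B_r$. By the strong maximum principle, $u<1$ on the compact set
\[
\Gamma:=\big([0,1]\times\partial B_r\big)\cup\big(\{1\}\times\ol B_r\big).
\]
Let $v$ be a front with direction $e$ and speed $c^*(e)$. By \eqref{lim},
$u\le v(\tau+\cdot,\cdot)$ on $\Gamma$ for $\tau$ large. Since $u_0=0$ outside
$B_r$, the comparison principle in $(0,1]\times(\R^N\setminus\ol B_r)$ yields
$u(1,\cdot)\le v(\tau+1,\cdot)$ outside $B_r$, and hence in all of $\R^N$.
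Therefore $u(t,\cdot)\le v(\tau+t,\cdot)$ for $t\ge1$, and \eqref{lim} gives
\begin{equation}\label{half}
\lim_{t\to+\infty}\ \sup_{x\cdot e>c}u(t,tx)=0
\qquad\text{for all }e\in\Sph,\ c>c^*(e).
\end{equation}

Let $C$ be closed and disjoint from $\W$. By \eqref{wulff}, it is covered by the
open half-spaces $\{x\cdot e>c\}$ with $c>c^*(e)$. Taking for $e$ the coordinate
vectors and their opposites, $2N$ of these half-spaces cover all of $C$ but a
compact part. Finitely many more cover that part, so \eqref{half} implies
\eqref{W+}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{pro:sub} and~\ref{pro:super}, $\W$ is the asymptotic set of
spreading. By Corollary~\ref{cor:w}, $w$ is positive and continuous. The point
$c\xi$ lies in $\inter\W$ if $0\le c<w(\xi)$, and outside $\W$ if $c>w(\xi)$.
Applying \eqref{W-} or \eqref{W+} to a small closed ball centred at $c\xi$, we
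obtain \eqref{speed}.
\end{proof}

\end{document}
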